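\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=3.2cm,bottom=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pei}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1} (#2)\par\nopagebreak\noindent}

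\title[Vortex solids at arbitrary flux]{Freezing of vortices in the uniformly frustrated\\ $XY$ model at arbitrary flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the uniformly frustrated $XY$ model, which describes a Josephson junction array in a magnetic field with flux $f$ per plaquette. We consider the Gibbs measures of the classical model in dimension $d\ge4$ and the ground states of the quantum model in dimension $d\ge3$. We prove that, above a coupling threshold independent of $f$, every periodic equilibrium state is a vortex solid: the vortices are straight up to local fluctuations and form a frozen pattern of density exactly $f$. Consequently, translation invariance is spontaneously broken for every $f\notin\ZZ$, and no periodic pure phase exists if $f$ is irrational. The proof needs no description of the minimizers of the planar energy.
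\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A superconductor in a magnetic field is threaded by quantized vortices, which are expected to arrange themselves in a rigid pattern, the Abrikosov vortex solid~\cite{Abr}. Lattice spin systems are the simplest setting in which to ask whether such a pattern withstands thermal and quantum fluctuations. They also bring a difficulty of their own, since the vortex density imposed by the field need not be commensurate with the lattice.

In this paper we establish the existence of a vortex solid in the uniformly frustrated $XY$ model for all values of the field. Teitel and Jayaprakash~\cite{Tei-Jay} introduced this model to describe an array of Josephson junctions with $f$ flux quanta per plaquette; see~\cite{Faz-Zan} for its quantum version and~\cite{Li-etal} for recent images of the vortex patterns. They argued that in the plane the ordering temperature is a discontinuous function of $f$ which vanishes at irrational values. Halsey~\cite{Hal} proposed instead that an irrationally frustrated array freezes at positive temperature, a scenario that later planar simulations do not support~\cite{Gra}. In three dimensions, simulations show a solid of vortex lines which melts on heating~\cite{Het-Sud-Hus}.

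To our knowledge, the existence of a vortex solid for general $f$ has not been proved in any dimension. The variational theory of vortex lattices, see~\cite{San-Ser}, concerns energy minimizers and leaves out fluctuations. Proofs of charge order at positive temperature, such as those in~\cite{FILS2} for lattice Coulomb gases, start from explicitly known periodic minimizers, and no such description is available for general $f$. Long-range order of the phase would force symmetry breaking, by an argument of Sewell~\cite{Sew}. However, the infrared bound of~\cite{FSS} is available only in the directions along the vortices, and it gives no order when there are just two of them. Nor is freezing a consequence of frustration alone: vortex ordering is predicted to fail on the dice lattice at $f=1/3$~\cite{Kor}, and vortex patterns are found to slide when the couplings are anisotropic~\cite{Yos-Nog-Kim}.

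Let us describe the model. We set $\TT:=\RR/2\pi\ZZ$ and fix $f\in\RR$. To a phase field $\varphi\colon\ZZ^d\to\TT$ we associate the gauge-invariant \emph{bond variables}
\begin{equation}\label{eq:bonds}
a_i(x):=\varphi(x+e_i)-\varphi(x)-A_i(x)\in\TT\,,\qquad A_2(x):=2\pi f x_1\,,\quad A_i:=0\ \text{ for } i\ne2\,.
\end{equation}
The energy in a finite set $\Lambda\subset\ZZ^d$ is
\begin{equation*}
H_\Lambda(\varphi):=-\sum_{i=1}^d\ \sum_{x,\,x+e_i\in\Lambda}\cos a_i(x)\,.
\end{equation*}
The equilibrium states of the \emph{classical model} are the Gibbs measures of this energy at inverse temperature $\beta$. The equilibrium states of the \emph{quantum model} are the ground states of\footnote{Up to a constant factor, this is the Hamiltonian of an array with charging energy $U$ and Josephson energy $E_J$, where $\beta=(E_J/U)^{1/2}$.}
\begin{equation}\label{eq:quantum}
\widehat H_\Lambda:=-\frac1{2\beta}\sum_{x\in\Lambda}\frac{\partial^2}{\partial\varphi(x)^2}+\beta H_\Lambda\qquad\text{on } L^2(\TT^\Lambda)\,.
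\end{equation}
In both cases a state determines a law $\mu$ of the bond variables. The state is \emph{$\Gamma$-periodic} if $\mu$ is invariant under a subgroup $\Gamma\subset\ZZ^d$ of finite index, and it is a \emph{pure phase} if $\mu$ is clustering; see Definition~\ref{def:states}. Denoting by $[a]\in(-\pi,\pi]$ the representative of $a\in\TT$, the \emph{vorticity} of the plaquette at $x$ orthogonal to the field is the integer
\begin{equation}\label{eq:vorticity}
v(x):=f+\frac1{2\pi}\Big([a_1(x)]+[a_2(x+e_1)]-[a_1(x+e_2)]-[a_2(x)]\Big)\,.
\end{equation}

We put $D:=d$ for the classical model and $D:=d+1$ for the quantum model, where the last direction is imaginary time. Vortices are then objects of dimension $D-2$. Suppose that a vortex has to cross an energy barrier $c>0$ in order to pass to a neighboring plaquette. Displacing it over a region of diameter $\ell$ then costs a surface energy, and has statistical weight
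\begin{equation}\label{eq:heuristic}
\exp\big(-c\beta\ell^{D-3}\big)\,.
\end{equation}
This suggests rigidity for $D\ge4$, as discussed by Fr\"ohlich and Pfister~\cite{Fro-Pfi} for a single vortex sheet at $f=0$. For an isolated vortex the barrier was computed numerically in~\cite{Lob-Abr-Tin}. We need it for a vortex surrounded by an arbitrary and unknown configuration of other vortices. When a vortex crosses a bond $b_0$, the variable $a_{b_0}$ passes through $\pi$, so the question is whether the second variation
\begin{equation}\label{eq:second variation}
\sum_b\cos(a_b)\,(\nabla_b\psi)^2
\end{equation}
can be made negative whenever $a_{b_0}=\pi$. The square lattice is borderline here: if all other $a_b$ vanished, the infimum of~\eqref{eq:second variation} over finitely supported $\psi\colon\ZZ^2\to\RR$ would be zero, as is known from the study of a single antiferromagnetic bond~\cite{VKHJ}. We show that the uniformity of the flux tips the balance, by an amount independent of $f$. This is the basis of the following theorem, in which we write $x=(u,z)$ with $u\in\ZZ^2$.

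\begin{theorem}\label{thm:main}
Consider the classical model with $d\ge4$ or the quantum model with $d\ge3$. There exist $\beta_0,c>0$, depending only on $d$, such that the following holds for all $\beta\ge\beta_0$, all $f\in\RR$, and every $\Gamma$-periodic equilibrium state with bond law $\mu$.
\begin{itemize}[leftmargin=*]
\item[i)] (Rigidity) For $\mu$-a.e.\ configuration there is a unique pattern $Q\colon\ZZ^2\to\ZZ$ such that
\begin{equation}\label{eq:prevails}
\liminf_{\ell\to\infty}\frac1\ell\,\#\{0\le t<\ell\colon v(x+te_3)=Q(u)\}\ge\frac34\qquad\text{for every } x=(u,z)\,.
\end{equation}
Moreover, $\mu\big(v(x)\ne Q(u)\big)\le e^{-c\beta}$ for every $x=(u,z)$.
\item[ii)] (Vortex density) For every square $S\subset\ZZ^2$ consisting of $s^2$ points,
\begin{equation}\label{eq:density}
\int\Big|\sum_{u\in S}Q(u)-fs^2\Big|\dd\mu\le3s\,.
\end{equation}
\item[iii)] (Commensurability) If the state is a pure phase, then $Q$ is deterministic and periodic under the projection $\Gamma_\perp$ of $\Gamma$ onto $\ZZ^2$, and $f\cdot[\ZZ^2:\Gamma_\perp]\in\ZZ$. In particular, no pure phase is translation invariant if $f\notin\ZZ$, and no pure phase is periodic if $f$ is irrational.
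\item[iv)] (Degeneracy) Let $\Gamma=\ZZ^d$. If $f=p/q$ in lowest terms, every atom of the law of $Q$ has mass at most $1/q$. If $f$ is irrational, the law of $Q$ has no atoms.
\end{itemize}
\end{theorem}

States with $\Gamma=\ZZ^d$ always exist, see Remark~\ref{rmk:existence}. Since $Q$ is tail measurable, iv) shows that the classical model has at least $q$ extremal Gibbs measures with distinct vortex patterns if $f=p/q$, and uncountably many if $f$ is irrational. For $\beta<1/(2d)$, on the other hand, the Gibbs measure is unique by Dobrushin's criterion~\cite[Proposition~8.8]{Geo}. Thus the solid melts at a temperature that is bounded above and below uniformly in $f\notin\ZZ$, in contrast with the prediction of~\cite{Tei-Jay} for the plane. The constraint in iii) resembles those of Lieb--Schultz--Mattis type~\cite{Osh,Aiz-Gol-Leb}. Here, however, no spectral gap is assumed, and a vortex liquid is ruled out.

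The theorem does not cover the classical model in dimensions two and three, nor the quantum model in dimension two; see Remark~\ref{rmk:three}. It does not identify the pattern $Q$, and it makes no claim about long-range order of the phase.

The proof has to overcome three obstacles. The first is that a general magnetic field destroys reflection positivity in the directions $e_1$ and $e_2$. We therefore reflect only along the vortices, as Shlosman and Vignaud~\cite{Shl-Vig} did for interfaces. The resulting periodic events cannot be estimated by comparison with a minimizer, because none is known. Instead, we perturb the given configuration by $\pm\psi$, in the manner of Pfister~\cite{Pfi}, and use the negativity of~\eqref{eq:second variation}. This yields a Peierls bound for the sites at which a vortex can move (Proposition~\ref{prop:finite volume}).

The second obstacle is that this bound concerns special boundary conditions, while the theorem concerns all periodic states. We transfer it in Proposition~\ref{prop:transfer} by a large deviation argument, which adapts the forbidden gap argument of Biskup and Koteck\'y~\cite{Bis-Kot} and extends it to our quantum ground states.

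The most delicate point is the exact value of the density. A Peierls bound alone gives it up to an error $e^{-c\beta}$, which is useless for small $f$ and cannot distinguish rational from irrational fluxes. We remove the error in Lemma~\ref{lemma:decomposition} by splitting the vorticity into a flat part and localized fluctuations, each of which has zero total charge in every cross-section.

\section{Notation and preliminaries}

For $a\in\TT$ we put $|a|:=|[a]|$; this is a continuous function of $a$. We write $\nabla_ih(x):=h(x+e_i)-h(x)$ and $\Lambda_L:=\{0,\dots,L-1\}^d$. The integral of $F$ with respect to a measure $\mu$ is also denoted by $\mu(F)$.

For $n\ge2$ let $\Omega_n$ be the set of bond configurations $(a_i(x))_{i\le n,\,x\in\ZZ^n}$ obtained from fields $\varphi\colon\ZZ^n\to\TT$ through~\eqref{eq:bonds}. It is the compact set on which the circulation of $a$ equals $-2\pi f$ around plaquettes spanned by $e_1,e_2$ and vanishes around all other plaquettes. The shifts $(\tau_ya)_i(x):=a_i(x+y)$ act on $\Omega_n$. A function on $\Omega_n$ is \emph{local} if it depends on finitely many bonds. We let $\pr\colon\Omega_D\to\Omega_d$ be the identity for the classical model and the restriction to the hyperplane $\{x_{d+1}=0\}$ for the quantum model. Throughout the paper we fix
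\begin{equation*}
\e:=\tfrac1{400}\,.
\end{equation*}

\subsection{Equilibrium states}
A classical state is a probability measure on $\TT^{\ZZ^d}$. A quantum state is a family of density matrices $\rho_\Lambda$ on $L^2(\TT^\Lambda)$, with $\Lambda\subset\ZZ^d$ finite, compatible under partial traces. Its restriction to multiplication operators is again a probability measure on $\TT^{\ZZ^d}$. The \emph{bond law} $\mu$ is the image of this measure on $\Omega_d$.

\begin{definition}\label{def:states}
A state whose bond law is invariant under $\tau_y$ for all $y$ in a finite-index subgroup $\Gamma\subset\ZZ^d$ is a \emph{$\Gamma$-periodic equilibrium state} if
\begin{itemize}[leftmargin=*]
\item in the classical case, it satisfies the DLR equations at inverse temperature $\beta$;
\item in the quantum case, it minimizes the mean energy, that is,
\begin{equation}\label{eq:ground state}
\Tr\big(\rho_{\Lambda_L}\widehat H_{\Lambda_L}\big)\le\inf\operatorname{spec}\widehat H_{\Lambda_L}+o(L^d)\qquad\text{as } L\to\infty\,.
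\end{equation}
\end{itemize}
It is a \emph{pure phase} if $\mu(F\cdot F'\circ\tau_y)-\mu(F)\mu(F'\circ\tau_y)\to0$ as $|y|\to\infty$ for all continuous local functions $F,F'$.
\end{definition}

Extremal Gibbs measures and quantum factor states have this clustering property, see~\cite[Proposition~7.9]{Geo} and~\cite[Theorem~2.6.10]{Bra-Rob}.

\begin{remark}\label{rmk:existence}
The magnetic translation $\varphi(x)\mapsto\varphi(x+y)-2\pi fy_1x_2$ acts on the bond variables as $\tau_y$. Averaging over $y\in\Lambda_n$ the magnetic translates of a Gibbs measure, or of the ground state of $\widehat H_{\Lambda_n}$, and letting $n\to\infty$ along a subsequence, one obtains an equilibrium state with $\Gamma=\ZZ^d$. In the quantum case, local compactness in trace norm follows from the bound on the kinetic energy per site. Condition~\eqref{eq:ground state} follows from the lower semicontinuity of the energy and the subadditivity of the lowest eigenvalue.
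\end{remark}

\subsection{Results for the potential kernel}
Let $G\colon\ZZ^2\to\RR$ be the potential kernel of the simple random walk. It is invariant under the symmetries of $\ZZ^2$ that fix the origin, and it satisfies
\begin{equation}\label{eq:kernel}
\sum_{|u'-u|=1}\big(G(u')-G(u)\big)=4\cdot\mathbf 1_{\{u=0\}}\,,\qquad G(u)=\tfrac2\pi\log|u|+\mathrm{const}+O(|u|^{-2})\,,
\end{equation}
see~\cite[Theorem~4.4.4]{Law-Lim}. Its first values, see~\cite[\S15]{Spi}, are
\begin{equation}\label{eq:values}
G(0,0)=0\,,\quad G(1,0)=1\,,\quad G(1,1)=\tfrac4\pi\,,\quad G(2,0)=4-\tfrac8\pi\,,\quad G(2,1)=\tfrac8\pi-1\,.
\end{equation}

\subsection{Finite-volume measures}\label{sec:finite volume}
Let $L$ be large and even. We denote by $H_L$ the energy on $\Lambda_L$ with free boundary conditions in the directions $e_1,e_2$ and periodic ones in the directions $e_3,\dots,e_d$. Note that $|H_L-H_{\Lambda_L}|\le dL^{d-1}$.

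The two models can be treated at once. In the quantum case we set
\begin{equation}\label{eq:Delta}
\Delta:=2^{-11}\e^2/d\,,\qquad T:=\Delta L\,,
\end{equation}
and we let $\WW$ be the Brownian loop measure on continuous loops $[0,T]\to\TT$ with generator $\frac1{2\beta}\partial^2$. Its total mass is $\sum_{k\in\ZZ}e^{-Tk^2/2\beta}\ge1$. In the classical case we set $\Delta=T:=1$ and let $\WW$ be the Haar measure on constant loops. We define
\begin{equation*}
\PP_L(\mathrm d\varphi):=\frac1{Z_L}e^{-\beta\A(\varphi)}\prod_{x\in\Lambda_L}\WW\big(\mathrm d\varphi_\cdot(x)\big)\,,\qquad\A(\varphi):=\int_0^TH_L(\varphi_t)\dd t\,,
\end{equation*}
and write $\EE_L$ for the expectation. In the quantum case this is the Feynman--Kac measure of the operator $\widehat H_L$ obtained by putting $H_L$ in~\eqref{eq:quantum}.

For $x\in\{0,\dots,L-1\}^D$ let $\bar x:=(x_1,\dots,x_d)$. Let $I_x:=[x_{d+1}\Delta,(x_{d+1}+1)\Delta]$ in the quantum case and $I_x:=[0,1]$ in the classical case. Sampling $\varphi(x):=\varphi_{\min I_x}(\bar x)$ and extending by zero to $\ZZ^D$, we also regard $\PP_L$ as a measure on $\Omega_D$.

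The \emph{block} $z\in\{0,\dots,L-1\}^{D-2}$ consists of the variables $\varphi_t(\bar x)$ with $x=(u,z)$, $t\in I_x$, and $u$ arbitrary. A \emph{block event} is an event that depends on one block and is invariant under reversal of its time interval. For such an event $\mathsf E$ we denote by $\mathsf E^{\rm all}$ the event that its translates occur in all blocks.

The vector potential does not depend on $z$, and $A_j=0$ for $j\ge3$. Hence $\PP_L$ is reflection positive for reflections between sites in the directions $e_3,\dots,e_d$. In the quantum case the Markov property makes it reflection positive also for time reflections about multiples of $\Delta$. The chessboard estimate, see~\cite[Section~4]{FILS1} or~\cite[Theorem~5.8]{Bis}, then states that for block events $\mathsf E_z$ on distinct blocks $z$
\begin{equation}\label{eq:chessboard}
\PP_L\Big(\bigcap_z\mathsf E_z\Big)\le\prod_z\PP_L\big(\mathsf E_z^{\rm all}\big)^{1/L^{D-2}}\,.
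\end{equation}
We also need the Gaussian domination of~\cite{FSS}. Since our spins are paths, we include its proof. Put $\sigma_t(x):=(\cos\varphi_t(x),\sin\varphi_t(x))$.

\begin{lemma}[Gaussian domination]\label{lemma:domination}
For $3\le j\le d$ and bounded measurable functions $h(x)\colon[0,T]\to\RR^2$, $x\in\Lambda_L$, we have
\begin{equation*}
\EE_L\exp\Big(\beta\sum_{x\in\Lambda_L}\int_0^Th_t(x)\cdot\nabla_j\sigma_t(x)\dd t\Big)\le\exp\Big(\frac\beta2\sum_{x\in\Lambda_L}\int_0^T|h_t(x)|^2\dd t\Big)\,.
\end{equation*}
\end{lemma}

\begin{proof}
Collect the paths $\sigma(x)$ and $h(x)$ with $x_j=k$ into vectors $s_k$ and $h_k$ of a Hilbert space of $L^2$-functions. There is a finite measure $m$, independent of $k$, such that the claim reads $Z(h)\le Z(0)$, where
\begin{equation*}
Z(h):=\int\prod_{k\in\ZZ/L\ZZ}e^{-\frac\beta2\|s_{k+1}-s_k-h_k\|^2}\prod_km(\mathrm ds_k)\,.
\end{equation*}
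Let $\mathcal X$ be the centered Gaussian process on this Hilbert space with covariance $\beta\langle\cdot,\cdot\rangle$. On its $L^2$-space consider the unit vectors $\xi_s:=e^{\mathrm i\mathcal X(s)}$, the unitary operators $U_k$ of multiplication by $e^{-\mathrm i\mathcal X(h_k)}$, and the positive trace class operator $B:=\int|\xi_s\rangle\langle\xi_s|\,m(\mathrm ds)$. The $k$-th factor above equals $\langle\xi_{s_k},U_k\xi_{s_{k+1}}\rangle$. H\"older's inequality for traces gives $Z(h)=\Tr(BU_0\cdots BU_{L-1})\le\Tr B^L=Z(0)$.
\end{proof}

\section{Vorticity}

In this section we show that the vorticity is frozen as soon as the sites at which it can move are sparse. The arguments do not involve the energy.

\subsection{Definitions and basic facts}
Let $a\in\Omega_D$ and $\alpha_i:=[a_i]$. Following the usual definition of discrete vorticity, cf.~\cite{Ali-Cic-Pon}, we complement $v=f+\frac1{2\pi}(\nabla_1\alpha_2-\nabla_2\alpha_1)$ with the components
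\begin{equation*}
w_{ij}:=\frac1{2\pi}\big(\nabla_j\alpha_i-\nabla_i\alpha_j\big)\in\{-1,0,1\}\,,\qquad i\in\{1,2\}\,,\quad 3\le j\le D\,.
\end{equation*}
Since finite differences commute, we have the conservation law
\begin{equation}\label{eq:conservation}
\nabla_jv=\nabla_1w_{2j}-\nabla_2w_{1j}\,,\qquad3\le j\le D\,.
\end{equation}

\begin{definition}\label{def:bad}
A site $x\in\ZZ^D$ is \emph{bad} if at least one of the following holds:
\begin{itemize}
\item[(B1)] $|a_i(x)|>\pi-3\e$ for some $i\in\{1,2\}$;
\item[(B2)] $|a_j(y)|>\e$ for some $j\ge3$ and some $y\in\{x,x+e_1,x+e_2\}$.
\end{itemize}
The set of bad sites is denoted by $\B$.
\end{definition}

If $x$ is not bad, the number $\alpha_i(x)+\alpha_j(x+e_i)-\alpha_j(x)$ has modulus less than $\pi$ and represents $a_i(x+e_j)$. It therefore equals $\alpha_i(x+e_j)$, which shows that
\begin{equation}\label{eq:support}
w_{ij}(x)=0\qquad\text{for all } x\notin\B\,.
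\end{equation}

\subsection{Decomposition into clusters}
Two sites are adjacent if their $\ell^\infty$-distance is $1$. The connected components of $\B$ are called \emph{clusters}. The \emph{hull} of a finite connected set $K$ is the box
\begin{equation*}
\widehat K:=\Big\{x\in\ZZ^D\colon\min_{y\in K}y_i-1\le x_i\le\max_{y\in K}y_i\ \text{ for all } i\Big\}\,.
\end{equation*}
Each side of $\widehat K$ has at most $2\#K$ points.

\begin{lemma}[Flat part and neutral fluctuations]\label{lemma:decomposition}
Let $D\ge4$ and $a\in\Omega_D$. Assume that all clusters are finite and that every site lies in the hulls of finitely many clusters. Then there exist $Q\colon\ZZ^2\to\ZZ$ and, for every cluster $K$, a function $g^K\colon\ZZ^D\to\ZZ$ vanishing outside $\widehat K$, such that
\begin{equation}\label{eq:decomposition}
v(u,z)=Q(u)+\sum_Kg^K(u,z)
\end{equation}
and, for every $z\in\ZZ^{D-2}$,
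\begin{equation}\label{eq:neutral}
\sum_{u\in\ZZ^2}g^K(u,z)=0\,,\qquad\sum_{u\in\ZZ^2}|g^K(u,z)|\le4\#K\,.
\end{equation}
\end{lemma}

\begin{proof}
For a cluster $K$ and $j\ge3$ set $w^K_{ij}:=w_{ij}\mathbf 1_K$ and $\omega_j^K:=\nabla_1w^K_{2j}-\nabla_2w^K_{1j}$. The function $\omega_j^K$ vanishes outside $\widehat K$, and $\sum_K\omega_j^K=\nabla_jv$ by~\eqref{eq:conservation} and~\eqref{eq:support}. We claim that
\begin{equation}\label{eq:closed}
\nabla_j\omega_k^K=\nabla_k\omega_j^K\qquad\text{for all } j,k\ge3\,.
\end{equation}
At a site $x$, both sides depend only on the values of $w^K$ in the cube $x+\{0,1\}^D$. All bad sites of this cube belong to one cluster, so on the cube either $w^K=0$ or $w^K=w$. In the first case both sides vanish. In the second case both equal $\nabla_j\nabla_kv(x)$.

Now define
\begin{equation*}
g^K(x):=-\sum_{t\ge0}\omega_3^K(x+te_3)\,.
\end{equation*}
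By~\eqref{eq:closed} and telescoping, $\nabla_jg^K=\omega_j^K$ for all $j\ge3$. Hence $v-\sum_Kg^K$ does not depend on $z$ once we know that $g^K$ vanishes outside $\widehat K$. This will give~\eqref{eq:decomposition}.

Let $x\notin\widehat K$. If the line $x+\ZZ e_3$ misses $\widehat K$, then $g^K(x)=0$ by definition. Otherwise the coordinate $x_3$ is outside the range of the box $\widehat K$, so the line $x+\ZZ e_4$ misses $\widehat K$. Along this line $\nabla_4g^K=\omega^K_4=0$, and $g^K$ vanishes at its far points by the previous case. Thus $g^K(x)=0$.

Finally, $\omega_3^K$ is a sum of differences in the variable $u$ of finitely supported functions, so $\sum_u\omega_3^K(u,z)=0$ for every $z$. Moreover $\sum_x|\omega_3^K(x)|\le4\#K$, since $|w_{ij}|\le1$. These two facts give~\eqref{eq:neutral}.
\end{proof}

\begin{remark}\label{rmk:three}
The use of the direction $e_4$ in the last proof is the only place where we need $D\ge4$. For $D=3$ the vortices are lines, and a single finite cluster can displace a whole half-line, in agreement with~\eqref{eq:heuristic}.
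\end{remark}

\subsection{Measures satisfying a Peierls bound}
For $\delta>0$ let $\Pei_\delta$ be the set of probability measures $\nu$ on $\Omega_D$ such that
\begin{equation}\label{eq:Peierls}
\nu(X\subset\B)\le\delta^{\#X}\qquad\text{for every finite } X\subset\ZZ^D\,.
\end{equation}
The events $\{X\subset\B\}$ are open, so $\Pei_\delta$ is convex and weakly* compact.

If $K$ is connected, $\#K=n$ and $x\in\widehat K$, then $K$ lies within $\ell^\infty$-distance $n$ of $x$. By the standard count of connected sets, there is a constant $C_D$ such that the number of these sets $K$ is at most $C_D^n$. We put $\delta_0:=(16e^2C_D)^{-1}$. For $\delta\le\delta_0$ we then have
\begin{equation}\label{eq:sum}
\sum_{K\colon x\in\widehat K}\delta^{\#K}\le2C_D\delta\,,\qquad\sum_{K\colon x\in\widehat K}(e^2\delta)^{\#K}\le\frac18\,,
\end{equation}
where the sums run over all finite connected sets.

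\begin{proposition}[Freezing]\label{prop:freezing}
Let $D\ge4$, $\delta\le\delta_0$, and $\nu\in\Pei_\delta$. Then the assumptions of Lemma~\ref{lemma:decomposition} hold $\nu$-a.s., and the resulting pattern $Q$ satisfies~\eqref{eq:prevails} $\nu$-a.s. Moreover, $\nu(v(u,z)\ne Q(u))\le2C_D\delta$ for all $(u,z)\in\ZZ^D$, and
\begin{equation*}
\int\Big|\sum_{u\in S}Q(u)-fs^2\Big|\dd\nu\le3s\qquad\text{for every square $S\subset\ZZ^2$ with $s^2$ points}\,.
\end{equation*}
\end{proposition}

\begin{proof}
An infinite cluster through $x$ contains connected sets through $x$ of every cardinality $n$. Its probability is thus at most $(C_D\delta)^n$ for all $n$, hence zero. By~\eqref{eq:sum}, the expected number of clusters whose hull contains $x$ is at most $2C_D\delta$. So Lemma~\ref{lemma:decomposition} applies, and $v(x)=Q(u)$ unless $x=(u,z)$ lies in such a hull. This gives the bound on $\nu(v(x)\ne Q(u))$.

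Let $J_\ell:=\{x+te_3\colon0\le t<\ell\}$, and let $Y_\ell$ be the sum of $2\#K$ over the clusters with $\widehat K\cap J_\ell\ne\emptyset$. Then $v\ne Q(u)$ at no more than $Y_\ell$ sites of $J_\ell$. We sum over the possible families of such clusters. These are pairwise disjoint, so~\eqref{eq:Peierls} and~\eqref{eq:sum} yield
\begin{equation*}
\nu\big(e^{Y_\ell}\big)\le\prod_{K\colon\widehat K\cap J_\ell\ne\emptyset}\big(1+(e^2\delta)^{\#K}\big)\le e^{\ell/8}\,.
\end{equation*}
Hence $\nu(Y_\ell\ge\ell/4)\le e^{-\ell/8}$, and~\eqref{eq:prevails} follows from the Borel--Cantelli lemma.

It remains to estimate the density. Summing~\eqref{eq:vorticity} over $S$, only the $4s$ boundary bonds remain, so that
\begin{equation*}
\Big|\sum_{u\in S}v(u,0)-fs^2\Big|\le2s\,.
\end{equation*}
By~\eqref{eq:neutral}, the sum $\sum_{u\in S}g^K(u,0)$ has modulus at most $4\#K\le e^{2\#K}$. It vanishes unless the box $\widehat K$ meets both $S\times\{0\}$ and $(\ZZ^2\setminus S)\times\{0\}$. In that case $\widehat K$ contains a site $(u,0)$ with $u$ among the at most $4s$ points of the inner boundary of $S$. By~\eqref{eq:decomposition} and~\eqref{eq:sum},
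\begin{equation*}
\int\Big|\sum_{u\in S}\big(v(u,0)-Q(u)\big)\Big|\dd\nu\le4s\cdot\frac18\,.
\end{equation*}
Adding the last two estimates concludes the proof.
\end{proof}

\section{Proofs}

In view of Proposition~\ref{prop:freezing}, our task is to show that every periodic equilibrium state comes from a measure in $\Pei_\delta$ with $\delta$ small.

\subsection{The energy barrier}
Here we work in the plane. For a bond $b=(u,u+e_i)$ we write $a_b:=a_i(u)$ and $\nabla_b\psi:=\nabla_i\psi(u)$.

\begin{proposition}[Uniform barrier]\label{prop:barrier}
There exist $c_0>0$ and finitely supported functions $\psi_1,\psi_2\colon\ZZ^2\to\RR$, all independent of $f$, with the following property. If $a\in\Omega_2$, $i\in\{1,2\}$, and $|a_i(0)|\ge\pi-4\e$, then
\begin{equation*}
\sum_b\cos(a_b)\big(1-\cos\nabla_b\psi_i\big)\le-c_0\,.
\end{equation*}
\end{proposition}

\begin{proof}
Exchanging the coordinates replaces $f$ by $-f$, so we may assume $i=1$. Let $b_0:=(0,e_1)$.

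\step{1}{a second bond is excited}
The circulations of $a$ around the plaquettes $[0,1]^2$ and $[0,1]\times[1,2]$ are both $-2\pi f$. Subtracting them eliminates $f$ and gives
\begin{equation*}
a_1(0,0)=a_2(0,0)-a_2(1,0)+2a_1(0,1)+a_2(1,1)-a_2(0,1)-a_1(0,2)\qquad\text{in }\TT\,.
\end{equation*}
Since $|a_1(0,0)|\ge7\pi/8$, one of the six bonds on the right-hand side, say $b_1$, satisfies $|a_{b_1}|\ge\pi/8$.

\step{2}{the dipole potential}
Set $\chi(u):=\frac12\big(G(u)-G(u-e_1)\big)$. By~\eqref{eq:kernel} we have $\chi=O(|u|^{-1})$ and $\nabla\chi=O(|u|^{-2})$, and the discrete Laplacian of $\chi$ is $2(\mathbf 1_{\{0\}}-\mathbf 1_{\{e_1\}})$. Since $\chi(e_1)=-\chi(0)=\frac12$, summation by parts gives $\sum_b(\nabla_b\chi)^2=2$. Therefore
\begin{equation*}
(\nabla_{b_0}\chi)^2=1=\sum_{b\ne b_0}(\nabla_b\chi)^2\,.
\end{equation*}
By symmetry and~\eqref{eq:values},
\begin{equation*}
\chi(0,k)=-\chi(1,k)\,,\qquad\chi(1,0)=\tfrac12\,,\qquad\chi(1,1)=\tfrac2\pi-\tfrac12\,,\qquad\chi(1,2)=\tfrac8\pi-\tfrac52\,.
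\end{equation*}
On the six bonds of Step~1, $|\nabla_b\chi|$ thus takes the values $1-\frac2\pi$, $\frac4\pi-1$, $2-\frac6\pi$, and $\frac{16}\pi-5$. All of them exceed $\frac1{12}$. Bounding the cosine by $1$ on every bond other than $b_0$ and $b_1$, we obtain
\begin{equation}\label{eq:negative}
\sum_b\cos(a_b)(\nabla_b\chi)^2\le-\cos\tfrac1{100}+1-\frac{1-\cos\frac\pi8}{144}\le5\cdot10^{-5}-5\cdot10^{-4}<-4\cdot10^{-4}\,.
\end{equation}

\step{3}{truncation}
Let $\chi_r:=\chi\mathbf 1_{[-r,r]^2}$. The decay of $\chi$ and $\nabla\chi$ shows that $\sum_b|(\nabla_b\chi_r)^2-(\nabla_b\chi)^2|\to0$ as $r\to\infty$. We fix $r$ so that this sum is at most $2\cdot10^{-4}$. From $|1-\cos y-y^2/2|\le y^4/24$ and~\eqref{eq:negative} we get
\begin{equation*}
\sum_b\cos(a_b)\big(1-\cos(\lambda\nabla_b\chi_r)\big)\le-10^{-4}\lambda^2+\frac{\lambda^4}{24}\sum_b(\nabla_b\chi_r)^4\,.
\end{equation*}
The right-hand side does not depend on $a$ or $f$, and it is negative for a small $\lambda>0$. We take $\psi_1:=\lambda\chi_r$.
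\end{proof}

\subsection{Peierls bound in finite volume}
We fix an integer $R$ such that $\psi_1$ and $\psi_2$ are supported in $(-\frac R2+1,\frac R2-1)^2$, and we put $\Lambda_L^\circ:=\{R,\dots,L-R-2\}^D$.

\begin{proposition}[Bad sites are sparse]\label{prop:finite volume}
There exist $\beta_1,c_1>0$, depending only on $d$, such that for all $\beta\ge\beta_1$, all $f\in\RR$, and all even $L\ge L_0(\beta,d)$,
\begin{equation*}
\PP_L(X\subset\B)\le e^{-c_1\beta\#X}\qquad\text{for every } X\subset\Lambda_L^\circ\,.
\end{equation*}
\end{proposition}

\begin{proof}
We denote by $a_{i,t}$ the bond variables of $\varphi_t$, and we consider the following \emph{elementary events} at a site $x$:
\begin{align*}
\mathsf O(x)&:=\big\{|\varphi_t(\bar x)-\varphi_{t'}(\bar x)|>\e/8\ \text{ for some } t,t'\in I_x\big\}\,,\\
\mathsf G_{j,\mathbf n}(x)&:=\Big\{\int_{I_x}\mathbf n\cdot\nabla_j\sigma_t(\bar x)\dd t\ge\e\Delta/5\Big\}\,,&&3\le j\le d\,,\quad\mathbf n\in\{\pm(1,0),\pm(0,1)\}\,,\\
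\mathsf P_i(x)&:=\big\{|a_{i,t}(\bar x)|\ge\pi-4\e\ \text{ for all } t\in I_x\big\}\,,&&i=1,2\,.
\end{align*}
We first show that there is $c_2=c_2(d)>0$ such that, for $\beta\ge1$, every elementary event $\mathsf E$, and every set $Y\subset\{R,\dots,L-R-1\}^D$ contained in a coset of $R\ZZ^D$,
\begin{equation}\label{eq:elementary}
\PP_L\Big(\bigcap_{x\in Y}\mathsf E(x)\Big)\le e^{-c_2\beta\#Y}\,.
\end{equation}
For $\mathsf E=\mathsf P_i$ and $\mathsf E=\mathsf O$ we group the sites of $Y$ by blocks. For a given block $z$ let $U:=\{u\colon(u,z)\in Y\}$ and $\mathsf E_U:=\bigcap_{u\in U}\mathsf E(u,z)$, which is a block event. By~\eqref{eq:chessboard}, it suffices in these two cases to prove
\begin{equation}\label{eq:disseminated}
\PP_L\big(\mathsf E_U^{\rm all}\big)\le\exp\big(-c_2\beta L^{D-2}\#U\big)\,.
\end{equation}

\step{1}{the events $\mathsf P_i$}
Let $\Psi:=\sum_{u\in U}\psi_i(\cdot-u)$, regarded as a field on $\Lambda_L$ that depends only on the first two coordinates and not on time. The gradients of the summands are supported on disjoint sets of bonds, all of which lie in the box. On $\mathsf E_U^{\rm all}$, Proposition~\ref{prop:barrier} applies at each $u\in U$, in every cross-section and at every time. Since $L^{d-2}T=\Delta L^{D-2}$, we find on this event
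\begin{equation*}
\frac{\A(\varphi+\Psi)+\A(\varphi-\Psi)}2-\A(\varphi)=\int_0^T\sum_b\cos(a_{b,t})\big(1-\cos\nabla_b\Psi\big)\dd t\le-c_0\Delta L^{D-2}\#U\,.
\end{equation*}
The product of the measures $\WW$ is invariant under $\varphi\mapsto\varphi\pm\Psi$. By the Cauchy--Schwarz inequality,
\begin{equation*}
Z_L\,\PP_L\big(\mathsf E_U^{\rm all}\big)\le e^{-c_0\beta\Delta L^{D-2}\#U}\int e^{-\frac\beta2\A(\varphi+\Psi)}e^{-\frac\beta2\A(\varphi-\Psi)}\prod\dd\WW\le e^{-c_0\beta\Delta L^{D-2}\#U}Z_L\,.
\end{equation*}
This proves~\eqref{eq:disseminated} with the constant $c_0\Delta$.

\step{2}{the events $\mathsf O$}
These have probability zero in the classical case. In the quantum case, let $\kappa>0$ be the probability that a Brownian motion on $\TT$ with generator $\frac1{2\beta}\partial^2$ oscillates by more than $\e/8$ during a time $\Delta$. By~\eqref{eq:Delta},
\begin{equation*}
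\kappa\le2\exp\Big(-\frac{\beta(\e/16)^2}{2\Delta}\Big)=2e^{-4d\beta}\,.
\end{equation*}
Let $M$ be the operator on $L^2(\TT)$ whose kernel is the heat kernel at time $\Delta$ multiplied by the conditional probability of this event given the endpoints. The kernel is symmetric and bounded, and its row integrals equal $\kappa$, so $\|M\|\le\kappa$. The $\WW$-measure of the loops that oscillate on all $L$ time intervals is therefore
\begin{equation*}
\Tr M^L\le\kappa^{L-2}\Tr M^2\le(2\kappa)^L\qquad\text{for } L\ge L_0(\beta,d)\,.
\end{equation*}
We now remove from the action all bonds that touch a site whose first two coordinates lie in $U$. There are at most $2dL^{d-2}\#U$ such bonds, and each contributes at most $\Delta L$ to $|\A|$. After their removal the loops at these $L^{d-2}\#U$ sites are free. Since $\WW$ has mass at least $1$, we obtain
\begin{equation*}
\PP_L\big(\mathsf E_U^{\rm all}\big)\le\big(2\kappa\,e^{4d\beta\Delta}\big)^{L^{d-1}\#U}\le e^{-\beta L^{d-1}\#U}\,,
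\end{equation*}
which is~\eqref{eq:disseminated}.

\step{3}{the events $\mathsf G_{j,\mathbf n}$}
We apply Lemma~\ref{lemma:domination} with $h_t(\bar x):=\frac\e5\mathbf n$ for $x\in Y$, $t\in I_x$, and $h:=0$ otherwise. Markov's inequality gives
\begin{equation*}
\PP_L\Big(\bigcap_{x\in Y}\mathsf G_{j,\mathbf n}(x)\Big)\le\exp\Big(-\frac{\beta\e^2\Delta}{50}\#Y\Big)\,.
\end{equation*}
This completes the proof of~\eqref{eq:elementary}.

\step{4}{from elementary events to bad sites}
If $x\in\Lambda_L^\circ$ is bad, then an elementary event occurs at some site of $x+\{0,1\}^D$. Indeed, suppose that $\mathsf O$ occurs at none of these sites. In case (B1), $a_{i,t}(\bar x)$ varies by at most $\e/4$ on $I_x$, so $\mathsf P_i(x)$ occurs. In case (B2) we must have $j\le d$, since $j=d+1$ would imply $\mathsf O(y)$. The vector $\nabla_j\sigma_t(\bar y)$ then has length at least $2\e/\pi$ at $t=\min I_y$, and it varies by at most $\e/4$ on $I_y$. Its time average has length at least $2\e/\pi-\e/4>\sqrt2\,\e/5$, so $\mathsf G_{j,\mathbf n}(y)$ occurs for some $\mathbf n$.

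Assume that $X\subset\B$ with $X\ne\emptyset$. Label each $x\in X$ by such an event, by the corresponding offset in $\{0,1\}^D$, and by the residue of $x$ modulo $R\ZZ^D$. The number $N$ of possible labels depends only on $d$, and some label is shared by at least $\#X/N$ sites. A union bound over the label and over the subsets of $X$, together with~\eqref{eq:elementary}, gives
\begin{equation*}
\PP_L(X\subset\B)\le N\,2^{\#X}e^{-c_2\beta\#X/N}\,.
\end{equation*}
The claim follows with $c_1:=c_2/(2N)$ for $\beta$ large.
\end{proof}

\subsection{Peierls bound for periodic states}
We now pass from $\PP_L$ to an arbitrary periodic equilibrium state. In the quantum case the state is recovered as the time-zero marginal of a measure on space-time configurations.

\begin{proposition}[Transfer of the Peierls bound]\label{prop:transfer}
Let $\beta\ge\beta_1$ and $\delta:=e^{-c_1\beta}$. If $\mu$ is the bond law of a $\Gamma$-periodic equilibrium state, then $\mu=\pr_\#\nu$ for some $\nu\in\Pei_\delta$.
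\end{proposition}

\begin{proof}
The set $\pr_\#\Pei_\delta$ is convex and weakly* compact, and continuous local functions are dense in $C(\Omega_d)$. By the Hahn--Banach theorem, it is enough to find, for every continuous local function $F$ on $\Omega_d$, a measure $\nu\in\Pei_\delta$ with
\begin{equation}\label{eq:goal}
\mu(F)\le\nu(F\circ\pr)\,.
\end{equation}
Let $\Gamma':=\Gamma$ in the classical case and $\Gamma':=\Gamma\times\ZZ$ in the quantum case. We set
\begin{equation*}
\Gamma_L:=\Gamma'\cap[0,L)^D\,,\qquad N_L:=\#\Gamma_L\,,\qquad\Sigma_L:=\sum_{y\in\Gamma_L}F\circ\pr\circ\tau_y\,.
\end{equation*}
Note that $N_L$ is of order $L^D$. Below, error terms may depend on $\beta$, $\lambda$, $F$, and on the state.

\step{1}{a variational inequality}
We claim that, for every $\lambda>0$,
\begin{equation}\label{eq:variational}
\lambda N_L\,\mu(F)\le\log\EE_Le^{\lambda\Sigma_L}+o(L^D)\,.
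\end{equation}
For $\varphi\in\TT^{\Lambda_L}$, extended by zero, let $F_L(\varphi):=\sum_{y\in\Gamma\cap\Lambda_L}F(\tau_ya)$. By periodicity, the expectation of $F_L$ in the given state is $\#(\Gamma\cap\Lambda_L)\,\mu(F)+O(L^{d-1})$.

In the classical case $\Sigma_L=F_L$. By the DLR equations, the law of $\varphi|_{\Lambda_L}$ has a density with respect to $\PP_L$ bounded by $e^{6d\beta L^{d-1}}$. Thus~\eqref{eq:variational} follows from Jensen's inequality.

In the quantum case $\Sigma_L=\sum_{k=0}^{L-1}F_L(\varphi_{k\Delta})$. We use the invariance of $\PP_L$ under time translations, Jensen's inequality in the time shift, and the Feynman--Kac formula to obtain
\begin{equation*}
\EE_Le^{\lambda\Sigma_L}\ge\EE_L\exp\Big(\frac\lambda\Delta\int_0^TF_L(\varphi_t)\dd t\Big)=\frac{\Tr\exp\big(-T(\widehat H_L-\frac\lambda\Delta F_L)\big)}{\Tr\exp(-T\widehat H_L)}\,.
\end{equation*}
The numerator is at least $\exp\big(-T\Tr\rho_{\Lambda_L}(\widehat H_L-\frac\lambda\Delta F_L)\big)$. Let $E_L:=\inf\operatorname{spec}\widehat H_L$; testing with a constant function shows $E_L\le0$. For $T\ge1$ the denominator is at most
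\begin{equation*}
e^{-(T-1)E_L}\Tr e^{-\widehat H_L}\le e^{-TE_L+O(L^d)}\,.
\end{equation*}
Consequently
\begin{equation*}
\log\EE_Le^{\lambda\Sigma_L}\ge\lambda L\Tr(\rho_{\Lambda_L}F_L)-\Delta L\big(\Tr(\rho_{\Lambda_L}\widehat H_L)-E_L\big)-O(L^d)\,.
\end{equation*}
The bracket is $o(L^d)$ by~\eqref{eq:ground state}, since $\|\widehat H_L-\widehat H_{\Lambda_L}\|=O(L^{d-1})$. This proves~\eqref{eq:variational}.

\step{2}{tilted measures}
Let $\PP_{L,\lambda}$ be the probability measure proportional to $e^{\lambda\Sigma_L}\PP_L$, with expectation $\EE_{L,\lambda}$. Its density with respect to $\PP_L$ is at most $e^{2\lambda\|F\|_\infty N_L}$. Let $\nu_\lambda$ be a weak* limit point, as $L\to\infty$ along even integers, of
\begin{equation*}
\frac1{N_L}\sum_{y\in\Gamma_L}(\tau_y)_\#\PP_{L,\lambda}\,,
\end{equation*}
and let $\nu$ be a weak* limit point of $\nu_\lambda$ as $\lambda\to0$. By convexity in $\lambda$ we have $\log\EE_Le^{\lambda\Sigma_L}\le\lambda\,\EE_{L,\lambda}\Sigma_L$. Hence~\eqref{eq:variational} gives $\mu(F)\le\nu_\lambda(F\circ\pr)$ for every $\lambda>0$, and~\eqref{eq:goal} follows.

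\step{3}{the limit belongs to $\Pei_\delta$}
Fix a finite set $X\subset\ZZ^D$, an integer $n$ larger than its diameter, and $\theta>0$. All but $o(N_L)$ of the points $y\in\Gamma_L$ satisfy $X+y\subset\Lambda_L^\circ$. We split these points into their $n^D$ residue classes modulo $n\ZZ^D$. Let $Y$ be one class and $W:=\#\{y\in Y\colon X+y\subset\B\}$. The sets $X+y$ with $y\in Y$ are disjoint, so Proposition~\ref{prop:finite volume} yields
\begin{equation*}
\EE_Le^{\theta W}=\sum_{Y'\subset Y}(e^\theta-1)^{\#Y'}\,\PP_L(X+Y'\subset\B)\le\exp\big((e^\theta-1)\,\delta^{\#X}\#Y\big)\,.
\end{equation*}
By Jensen's inequality and the bound on the density,
\begin{equation*}
\theta\,\EE_{L,\lambda}W\le\log\EE_{L,\lambda}e^{\theta W}\le2\lambda\|F\|_\infty N_L+(e^\theta-1)\,\delta^{\#X}\#Y\,.
\end{equation*}
We sum over the classes, divide by $\theta N_L$, and pass to the limit in $L$. Since the event $\{X\subset\B\}$ is open, we get
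\begin{equation*}
\nu_\lambda(X\subset\B)\le\frac{2n^D\lambda\|F\|_\infty}\theta+\frac{e^\theta-1}\theta\,\delta^{\#X}\,.
\end{equation*}
Letting first $\lambda\to0$, using openness again, and then $\theta\to0$, we conclude that $\nu$ satisfies~\eqref{eq:Peierls}.
\end{proof}

\subsection{Commensurability and degeneracy}
It remains to combine the previous results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $c:=c_1/2$. We choose $\beta_0\ge\beta_1$ so large that $\delta=e^{-c_1\beta}$ satisfies $\delta\le\delta_0$ and $2C_D\delta\le e^{-c\beta}$ for all $\beta\ge\beta_0$. These choices depend only on $d$.

By Proposition~\ref{prop:transfer} we have $\mu=\pr_\#\nu$ with $\nu\in\Pei_\delta$, and Proposition~\ref{prop:freezing} applies to $\nu$. At most one pattern can satisfy~\eqref{eq:prevails}. Since $3\le d$, this condition at the sites of $\ZZ^d$ involves only $\pr(a)$. Hence $Q$ is a measurable function of $\pr(a)$, and i) and ii) follow. By uniqueness we also have, $\mu$-a.s.,
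\begin{equation}\label{eq:covariance}
Q(\tau_ya)(u)=Q(a)\big(u+(y_1,y_2)\big)\qquad\text{for all } y\in\ZZ^d\,,\ u\in\ZZ^2\,.
\end{equation}

Next we make the following observation. Suppose that $\mu(Q=Q_0)>0$ for a pattern $Q_0$ that is periodic under a subgroup of $\ZZ^2$ of index $n$. Dividing~\eqref{eq:density} by $s^2$ and letting $s\to\infty$, we see that the mean value of $Q_0$ is $f$. The sum of $Q_0$ over a period cell is an integer, and therefore
\begin{equation}\label{eq:integer}
fn\in\ZZ\,.
\end{equation}

To prove iii), choose $k\ge1$ with $ke_3\in\Gamma$. In a pure phase the shift $\tau_{ke_3}$ is mixing for $\mu$. By~\eqref{eq:covariance} it leaves $Q$ invariant, so $Q$ is a.s.\ equal to a fixed pattern $Q_0$. The $\Gamma$-invariance of $\mu$ and~\eqref{eq:covariance} show that $Q_0$ is $\Gamma_\perp$-periodic. We conclude by~\eqref{eq:integer}.

To prove iv), let $Q_0$ be an atom of mass $m>0$. By~\eqref{eq:covariance} and translation invariance, all translates of $Q_0$ are atoms of the same mass. The number $n$ of distinct translates is thus at most $1/m$, and $Q_0$ is periodic under a subgroup of index $n$. By~\eqref{eq:integer}, $f$ is rational and its denominator $q$ divides $n$. Hence $m\le1/n\le1/q$.
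\end{proof}

\end{document}
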